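\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\M{\mathcal M}
\newcommand\LL{\mathcal L}
\newcommand\ev{\operatorname{ev}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\dv{\operatorname{div}}
\renewcommand\phi{\varphi}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Basic Closed and Spectrahedral Orbitopes of Compact Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all orbitopes of compact tori that are basic closed semi-algebraic sets, and show that each of them is a spectrahedron. They are the products of universal $\mathrm{SO}(2)$-orbitopes, members of four infinite families for the two-dimensional torus, and two exceptional bodies of dimensions $12$ and $14$. This also determines, in any number of variables, the sets of frequencies for which a sparse form of the Fej\'er--Riesz theorem holds.
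\end{abstract}
\maketitle

\section{Introduction}
Let a compact group act linearly on a real vector space. The convex hull of an orbit is called an \emph{orbitope}. Sanyal, Sottile and Sturmfels \cite[Question 4]{SSS} asked which orbitopes are \emph{basic closed}, i.e.~given by finitely many simultaneous polynomial inequalities. They also raised the problem of recognising the orbitopes that are \emph{spectrahedra}, i.e.~given by a linear matrix inequality. Every spectrahedron is basic closed.

Kobert and Scheiderer \cite{KS} showed that orbitopes of polar representations are spectrahedra. For a torus, these are only the products of discs. Sinn \cite{Sinn} used the algebraic boundary to prove that a four-dimensional $\mathrm{SO}(2)$-orbitope is basic closed only if it is the universal one, and that the Barvinok--Novik orbitopes of dimension at least four are not basic closed.

In this paper, we answer both questions for all compact tori. An orbitope of the torus $(S^1)^d$ is affinely isomorphic to
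\[
C_A=\operatorname{conv}\{(z^a)_{a\in A}\colon z\in (S^1)^d\},
\]
where $A\subset\Z^d$ consists of $0$, the weights occurring in the orbit, and their negatives. We may assume that $A$ generates $\Z^d$. The orbitope of the \emph{direct sum} $A\oplus A'=(A\times 0)\cup(0\times A')$ is $C_A\times C_{A'}$. A set $\Lambda\subset\Z^d$ is a \emph{clique} if $\Lambda-\Lambda\subset A$. Writing $[k,l]$ for intervals of integers, we call the following sets \emph{blocks}:
\begin{itemize}
\item the \emph{intervals} $I_n=[-n,n]$ with $n\ge1$;
\item the \emph{strips} $S_{n,m}=([-n,n]\times\{0\})\cup\pm([0,m]\times\{1\})$ with $n,m\ge 1$ and $2n-2\le m\le 2n+1$;
\item the \emph{diamond} $D=\{(x,y)\in\Z^2\colon |x|+|y|\le2\}$;
\item the \emph{rhombic dodecahedron} $E=\{0,1\}^3\cup\{0,-1\}^3$.
\end{itemize}

\begin{Thm*}
Let $A=-A$ be a finite set that contains $0$ and generates $\Z^d$. The following are equivalent:\\
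(a) Up to $\mathrm{GL}_d(\Z)$, the set $A$ is a direct sum of blocks.\\
(b) Every non-negative trigonometric polynomial with frequencies in $A$ is a sum of squares $|g|^2$, where each $g$ has its frequencies in a clique.\\
(c) $C_A$ is a spectrahedron.\\
(d) $C_A$ is a basic closed semi-algebraic set.
\end{Thm*}

The closest earlier classification concerns a single clique. A finite set $\Lambda\subset\Z^d$ has the \emph{extension property} if every function $c$ on $\Lambda-\Lambda$ with $(c_{a-b})_{a,b\in\Lambda}\succeq0$ extends to a positive definite function on $\Z^d$. This property was studied by Rudin \cite{Rud} and Gabardo \cite{Gab}, and Bakonyi and N{\ae}vdal \cite{BN} determined the subsets of $\Z^2$ that have it. Their sets account for the intervals and the strips with $m\in\{2n-1,2n\}$. The other blocks use several cliques at once. For comparison, the projective varieties on which non-negative quadrics are sums of squares of linear forms were classified by Blekherman, Smith and Velasco \cite{BSV}. Our theorem makes no assumption on the form of the inequalities. It also shows that the list of \cite{BN} is complete in every dimension.

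\begin{Cor*}
A finite subset of $\Z^d$ with the extension property lies in an affine plane.
\end{Cor*}

We illustrate the method informally with the root system $A=E\setminus\{\pm(1,0,1)\}$. Its orbitope is the convex hull of the complex $4\times4$ correlation matrices of rank one. A suitable square $|c_0+c_1z_1+c_2z_1z_2|^2$ vanishes on two circles in $(S^1)^3$. Consider a function that is zero on the first circle and equals $1+\re z_3$ on the second. If $C_A$ were basic closed, this function would have an extension with frequencies in $A$ that vanishes to second order along the first circle. Its coefficients would give an affine dependence between $(0,0,1)$, $(0,1,1)$ and $(1,1,1)$, and there is none. Adding the weights $\pm(1,0,1)$ removes the obstruction, and the result $C_E$ is a spectrahedron.

Section \ref{sec:setup} fixes the notation. In Section \ref{sec:blocks}, we prove that (a) implies (b); the exceptional blocks are treated by restriction to curves of genus one. Section \ref{sec:sag} contains general obstructions to being basic closed, which Section \ref{sec:weights} translates into conditions on $A$. Sections \ref{sec:two} and \ref{sec:higher} use these conditions to show that (d) implies (a).

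\section{Setup and basic facts}\label{sec:setup}
A \emph{weight set} is a finite subset $A=-A$ of a lattice with $0\in A$. We write $L=\Z A$ and $T=\operatorname{Hom}(L,S^1)$, and call the rank of $L$ the rank of $A$. The annihilator of $B\subset L$ in $T$ is $B^\perp$. Let $V$ be the space of real trigonometric polynomials with frequencies in $A$. The evaluations $\ev_z$, $z\in T$, generate a closed convex cone $\M\subset V^*$ with base $C_A$. Its dual is the cone of non-negative functions in $V$. We call $A$ \emph{basic} if $C_A$ is basic closed, and \emph{standard} if it is a direct sum of blocks in some basis of $L$.

The sums of squares in (b) form a closed cone, because the constant term of $|g|^2$ is the squared norm of $g$. By duality, (b) says that $\M$ is defined by the inequalities
\begin{equation}\label{eq:lmi}
\bigl(\mu(z^{a-b})\bigr)_{a,b\in\Lambda}\succeq0\qquad(\Lambda\text{ a clique containing }0).
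\end{equation}
So (b) implies (c). Taking principal minors shows that (c) implies (d).

\begin{Lem}\label{lem:minor}
Let $A$ be basic. Then the \emph{restriction} $A\cap L'$ to a subgroup $L'\subset L$ is basic. If $a\in A$ is primitive, then the \emph{contraction} $A/a$, i.e.~the image of $A$ in $L/\Z a$, is basic.
\end{Lem}
\begin{proof}
Averaging over $L'^\perp$ identifies the cone of $A\cap L'$ with the section of $\M$ on which $\mu(z^c)=0$ for all $c\notin L'$. The cone of $A/a$ is the section on which $\mu(1-\re z^a)=0$.
\end{proof}

\begin{Def}
(a) A \emph{class} modulo a subgroup of $L$ is a non-empty intersection of $A$ with a coset.\\
(b) A non-zero $u\in A$ is \emph{minimal} if it is shortest in $A\cap\R_{>0}u$. A minimal $u$ is \emph{doubled} if $2u\in A$. A \emph{triangle} is a triple $a,b,a+b\in A$ with $a,b$ linearly independent.\\
(c) A \emph{flat} is the intersection of $A$ with a linear subspace. Flats of rank two are called \emph{planes}.\\
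(d) The \emph{height} over a flat of corank one is the surjection $L\to\Z$ that vanishes on the flat; it is unique up to sign. The elements of $A$ of height $j$ form \emph{row} $j$. The largest height on $A$ is denoted by $M$, and row $M$ is the \emph{top row}.
\end{Def}

\begin{Rem}\label{rem:std}
We will use the following facts, which can be read off from the list of blocks.\\
(a) In a standard set, every minimal vector $u$ is primitive, and the points on a line parallel to $u$ form a progression with step $u$.\\
(b) A standard set of rank two is a \emph{cross} $I_n\oplus I_{n'}$, a strip or $D$. We call strips and $D$ \emph{irreducible}; their lattice is generated by a triangle. We call $S_{1,1}$ the \emph{hexagon}. The strip $S_{1,2}$ is isomorphic to $[-1,1]^2$. Doubled vectors lie on an axis of a cross or of $D$, or on the horizontal axis of a strip. Over an axis of $D$, row $1$ has three points and row $2$ consists of twice the middle one.\\
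(c) The set $E$ is the image of $\{0,1\}^4$ in $\Z^4/\Z(1,1,1,1)$. Its cliques containing $0$ correspond to chains of subsets, so they are affinely independent. Its planes are six hexagons and three crosses. The hexagons cover $E$, and any two share a non-zero vector. Over a hexagon, $M=1$ and row $1$ is a parallelogram with sides in the hexagon. Over a cross, $M=2$ and row $1$ has four points.
\end{Rem}

\section{Spectrahedral representations of the blocks}\label{sec:blocks}
Property (b) passes to direct sums, since a non-negative function $f_1(z)+f_2(w)$ has non-negative summands after shifting a constant. For intervals, it is the Fej\'er--Riesz theorem. Therefore the two propositions of this section prove that (a) implies (b).

\begin{Prop}
Every strip has property (b).
\end{Prop}
\begin{proof}
The functions in question are $f=p(z)+\re(q(z)w)$. Here $p$ is a real trigonometric polynomial of degree at most $n$, $q$ is a polynomial of degree at most $m$, and $p\ge|q|$ on $S^1$. We show by induction on $n$ that an extreme $f$ is a single square supported on a clique. We allow all $n\ge0$ and $2n-2\le m\le 2n+1$, with $q=0$ if $m<0$. The case $q=0$ is the Fej\'er--Riesz theorem. For $n=0$, the condition is $p\ge|q_0|+|q_1|$ and the claim is clear.

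Let $n\ge1$. If $p(\zeta)=0$ for some $\zeta\in S^1$, then $p$ and $q$ have double zeros at $\zeta$. So $f=|z-\zeta|^2f_1$, where $f_1$ is extreme for the parameters $(n-1,m-2)$ in the variables $(z,zw)$. We multiply the square given by induction by $|z-\zeta|^2$.

Now let $p>0$. We claim that $p^2-|q|^2=s^2$ for a real trigonometric polynomial $s$ of degree at most $n$. Assume $p^2-|q|^2\not\equiv0$. Let $2k_1,2k_2,\dots$ be the orders of its zeros on $S^1$, and put $k=\sum k_i\le\max(2n,m)$. Near a zero, associate to any pair $(\tilde p,\tilde q)$ the functions
\[
l_\pm=\tilde p\pm\re(\tilde q\bar q)/|q|,\qquad l_0=\im(\tilde q\bar q)/|q|.
\]
Then $\tilde p^2-|\tilde q|^2=l_+l_--l_0^2$. If $l_-$ vanishes to order $2k_i$ and $l_0$ to order $k_i$ at the $i$-th zero for every $i$, then $(p,q)\pm\eps(\tilde p,\tilde q)$ lies in the cone for small $\eps$. These are $3k$ linear conditions on a space of dimension $2n+2m+3$. Extremality gives $3k\ge2n+2m+2$, which forces $m<2n$ and $k=2n$. So all zeros of $p^2-|q|^2$ lie on $S^1$, and the claim follows.

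We have $(p+s)(p-s)=|q|^2$ with non-negative factors. Distributing the roots of $q$, we write $q=2z^j\alpha\beta$ with polynomials $\alpha,\beta$ not vanishing at $0$, such that $2|\alpha|^2=p+s$ and $2|\beta|^2=p-s$. Then $f=|\bar\alpha+z^j\beta w|^2$. The support is a clique, since $\deg\alpha,\deg\beta\le n$ and $j+\deg\alpha+\deg\beta\le m$.
\end{proof}

For the exceptional blocks, we use the relation between non-negative functions on an elliptic curve and its $2$-torsion points, cf.~\cite{BBS}. As usual, $\LL(\Delta)$ is the space of rational functions with poles bounded by $\Delta$.

\begin{Lem}\label{lem:ell}
Let $Z$ be a smooth projective real curve of genus one with real points. Let $\Delta_1,\Delta_2$ be effective divisors of degree $4$ without real points. Suppose that
\[
\Delta_1+\bar\Delta_1=\Delta_2+\bar\Delta_2=:\Delta,\qquad \Delta_i\sim\bar\Delta_i,\qquad \Delta_1\not\sim\Delta_2 .
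\]
Then every non-negative $h\in\LL(\Delta)$ is a sum of functions $g\bar g$ with $g\in\LL(\Delta_1)\cup\LL(\Delta_2)$.
\end{Lem}
\begin{proof}
Let $h$ be extreme, and let $2\Theta$ be the divisor of its real zeros. If $\deg\Theta<4$, then $\dim\LL(\Delta-2\Theta)\ge2$, contrary to extremality. So $\dv h=2\Theta-\Delta$. The class of $\Delta_i$ contains a real divisor $\Theta_i=\Delta_i+\dv g_i$. Thus $2(\Theta-\Theta_1)$ and $2(\Theta_2-\Theta_1)$ are the divisors of the non-negative functions $h/(g_1\bar g_1)$ and $g_2\bar g_2/(g_1\bar g_1)$.

Take a model $y^2=\prod(x-\rho_j)$. A real function whose divisor is twice a non-principal real divisor equals $\pm(x-\rho_j)$ times a square, where the real root $\rho_j$ determines the divisor class. This function has constant sign on $Z(\R)$ only if $\rho_j$ is the least real root. Hence $\Theta\sim\Delta_i$ for $i=1$ or $i=2$. Writing $\Theta=\Delta_i+\dv g$, we see that $h$ is a positive multiple of $g\bar g$.
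\end{proof}

\begin{Prop}
The sets $D$ and $E$ have property (b). For $D$, the cliques $\Lambda_1=\{0,\pm e_1,\pm e_2\}$ and $\Lambda_2=\{0,1\}^2$ suffice. For $E$, the maximal chains in $\{0,1\}^3$ suffice.
\end{Prop}
\begin{proof}
Let $\mathcal S\supset\M$ be the cone defined by \eqref{eq:lmi} for these cliques. It is pointed, so it is enough to show that a dense subset of $\partial\mathcal S$ lies in $\M$.

For a chain $\Lambda$, let $U$ be the complex span of its characters. For $\Lambda_1$ and $\Lambda_2$, translate the centre of symmetry to $0$ and let $U$ be the real functions in the span. Every $\mu\in\partial\mathcal S$ annihilates a space $J_g=\{\re(g\bar u)\colon u\in U\}$ for one of the cliques and some $0\ne g\in U$. The dimension of $J_g$ is $7$, $5$ or $4$, respectively. Up to scaling, $g$ depends on $\dim J_g-1$ real parameters. So those $\mu$ for which $g$ is not generic lie in a set of codimension at least two, and we may assume that $g$ is generic and $\mu\neq0$.

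Let $Z$ be the projective real curve given by $g=\bar g=0$, with conjugation $z\mapsto1/\bar z$. In each case, we will find a divisor $\Delta$ such that
\begin{itemize}
\item $V$ restricts into $\LL(\Delta)$, and $\dim\LL(\Delta)=\dim V-\dim J_g$;
\item every non-negative element of $\LL(\Delta)$ is a sum of restricted squares from our cliques.
\end{itemize}
Then restriction is onto the real part of $\LL(\Delta)$ and has kernel $J_g$. Every non-negative $f\in V$ is therefore a sum of such squares modulo $J_g$. This gives $\mu(f)\ge0$, so $\mu\in\M$.

\emph{The clique $\Lambda_2$.} The curve is the graph of a M\"obius transformation of $S^1$. The zeros and poles of $z$ and $w$ form a real divisor $\Delta_1$ of four distinct non-real points. The characters in $\Lambda_1$ span $\LL(\Delta_1)$. Take $\Delta=2\Delta_1$, so that $\dim\LL(\Delta)=9=13-4$, and use that non-negative binary forms are sums of squares.

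\emph{The clique $\Lambda_1$.} Here $g=c+\re(\alpha z+\beta w)$. From $\mu(g)=0$, we get $|c|\le|\alpha|+|\beta|$, so $Z$ has real points. It is a smooth $(2,2)$-curve through $P_1=(\infty,\infty)$, $P_2=(\infty,0)$ and their conjugates. The two cliques span four-dimensional spaces on $Z$. These are $\LL(\Delta_1)$ and $\LL(\Delta_2)$ for
\[
\Delta_1=P_1+\bar P_1+P_2+\bar P_2,\qquad\Delta_2=2P_1+P_2+\bar P_2.
\]
We have $\bar\Delta_2-\Delta_2=\dv(zw)$ and $\Delta_2-\Delta_1=P_1-\bar P_1\not\sim0$. So Lemma \ref{lem:ell} applies, and $\dim\LL(\Delta)=8=13-5$.

\emph{A chain.} By symmetry, $g=\sum c_iy_i$ with $(y_0,\dots,y_3)=(1,z_1,z_1z_2,z_1z_2z_3)$. The matrix \eqref{eq:lmi} is the Gram matrix of four vectors of equal length, so each $|c_i|$ is at most the sum of the others. Hence $Z$ has real points. Its equations $\sum c_iy_i=\sum\bar c_i/y_i=0$ describe a generic plane section of Cayley's cubic surface, so $Z$ is smooth of genus one. Let $P_i\in Z$ be the point $y_0=y_i=0$. The pole orders of $(z_1,z_2,z_3)$ at $P_1,P_2,P_3$ are
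\[
(0,1,0),\qquad(1,-1,1),\qquad(1,0,-1).
\]
They are opposite at the conjugate points and zero elsewhere. Thus the three divisors $P_i-\bar P_i$ define the same class, of order two. The chains $(1,z_1,z_1z_3,z_1z_2z_3)$ and $(1,z_3,z_1z_3,z_1z_2z_3)$ are linearly independent on $Z$, as their poles show. They are bases of $\LL(\Delta_1)$ and $\LL(\Delta_2)$ for
\[
\Delta_1=P_1+2P_2+P_3,\qquad\Delta_2=P_1+2P_2+\bar P_3.
\]
Lemma \ref{lem:ell} applies again, and $\dim\LL(\Delta)=8=15-7$.
\end{proof}

\section{Obstructions from semi-algebraic geometry}\label{sec:sag}
In this section, $X$ is a compact real analytic manifold with a Riemannian metric, and $V\ni1$ is a finite-dimensional space of analytic functions on $X$. Let $\M\subset V^*$ be the cone generated by the evaluations, and fix an interior point $\nu$. We assume that $(X,V)$ is \emph{basic}: inside the half-space $\mu(1)>0$, the cone $\M$ is defined by finitely many polynomial inequalities $p_i\ge0$. If a submanifold $Z$ is the zero set of a non-negative $f\in V$, then $(Z,V|_Z)$ is basic as well, because its cone is a face of $\M$. When we substitute a family of points into the $p_i$, we discard those $p_i$ that vanish identically on it.

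The first lemma is a version for analytic families of Sinn's criterion \cite[Lemma 4.2]{Sinn}.

\begin{Lem}\label{lem:cont}
Let $\mu$ be an analytic map from a connected manifold to $\M\setminus\{0\}$. If it maps a non-empty open set into $\partial\M$, then its whole image lies in $\partial\M$.
\end{Lem}
\begin{proof}
Write $p_i(\mu(t)+w\nu)=w^{k_i}(\gamma_i(t)+O(w))$ with $\gamma_i\not\equiv0$. If some $\mu(t)$ is interior, then all $k_i$ are even. For generic $t$ in the given open set, taking $w>0$ gives $\gamma_i(t)>0$. Hence $\mu(t)+w\nu\in\M$ also for small $w<0$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:parab}
Let $G_i$ be finitely many non-zero analytic germs at $0\in\R^2$. Let $K$ be a set with $\{\text{all }G_i>0\}\subset K\subset\{\text{all }G_i\ge0\}$ near $0$. The following cannot all hold:\\
(1) For every $r>0$, we have $(s,rs^2)\in K$ for small $s<0$.\\
(2) For every large $r$, we have $(s,rs^2)\in K$ for small $s>0$.\\
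(3) For every small $r>0$, we have $(s,rs^2)\notin K$ for small $s>0$.
\end{Lem}
\begin{proof}
Write $G_i(s,rs^2)=s^{k_i}(\gamma_i(r)+O(s))$ with non-zero polynomials $\gamma_i$. By (1) and (2), all $k_i$ are even. By (1), all $\gamma_i(r)$ are positive for generic $r>0$. This contradicts (3).
\end{proof}

We will obtain (2) from the following observation. Let $\xi\in V^*$ be a sum of directional derivatives at points $z_i$, and let $\lambda_i>0$. Moving the $z_i$ and using Taylor's formula, we find a constant $C$ with
\begin{equation}\label{eq:move}
\textstyle\sum\lambda_i\ev_{z_i}+t\xi+Ct^2\nu\in\M\quad\text{for small }|t|.
\end{equation}

\begin{Def}
A \emph{contact set} is the zero set $Z$ of some $f\in V$ with $f\ge c\operatorname{dist}(\cdot,Z)^2$ for a constant $c>0$.
\end{Def}

The next statement is our main tool. Its conclusion is related to the tangential exposure of nice cones in \cite{RT}.

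\begin{Prop}\label{prop:ext}
Let $Z$ be a contact set and let $\phi\in V$ be non-negative on $Z$. Then there is $g\in V$ with $g=\phi$ on $Z$ and $dg=0$ at every zero of $\phi$ in $Z$.
\end{Prop}
\begin{proof}
Suppose that these linear conditions are inconsistent. Then there is a sum $\xi$ of directional derivatives at finitely many zeros $z_i\in Z$ of $\phi$ that annihilates all functions vanishing on $Z$ and has $\xi(\phi)<0$. So $\xi$ lies in the span of the face $F$ generated by $Z$.

Put $\mu_0=\sum\ev_{z_i}$, and let $F'$ be the closure of $\R_{\ge0}(F-\mu_0)$. Since $\phi\ge0$ on $F'$, a ray in direction $\xi$ from a relative interior point of $F$ leaves $F'$ at some point $\eta$. A supporting hyperplane at $\eta$ gives $\phi_0\in V$, non-negative on $Z$, with $\mu_0(\phi_0)=\eta(\phi_0)=0$ and $\xi(\phi_0)<0$. Let $K$ be the set of all $(s,w)$ such that
\[
\mu_\eps=\mu_0+\eps(\eta+s\xi)+\eps^2w\nu\in\M\quad\text{for all small }\eps>0.
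\]
We apply Lemma \ref{lem:parab}, with $G_i$ the lowest non-zero coefficient of $p_i(\mu_\eps)$ in $\eps$.

For small $s<0$, the point $\eta+s\xi$ is relatively interior to $F'$. This gives (1). For (2), write
\[
\mu_\eps=\bigl(\tfrac12\mu_0+\eps(\eta-s\xi)\bigr)+\bigl(\tfrac12\mu_0+2\eps s\xi+\eps^2w\nu\bigr)
\]
and use \eqref{eq:move}. Finally, let $f$ define the contact set $Z$. Then $\phi_0\ge-C\sqrt f$ on $X$, and so $\mu(\phi_0)\ge-C\sqrt{\mu(1)\mu(f)}$ on $\M$. We have $\mu_\eps(f)=\eps^2w\nu(f)$ and $\mu_\eps(\phi_0)=\eps s\xi(\phi_0)+O(\eps^2)$. Hence $w\ge c's^2$ for all $(s,w)\in K$ with $s>0$, where $c'>0$. This is (3), and we have a contradiction.
\end{proof}

The last obstruction comes from isolated zeros of a square.

\begin{Prop}\label{prop:iso}
Let $U$ be a finite-dimensional space of analytic maps $X\to\R^k$ with $\langle u,u'\rangle\in V$ for all $u,u'\in U$. There is no family $g_s=g+su_0$ in $U$ with the following properties:\\
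(i) The zero set of $g$ is the disjoint union of a compact set $\Gamma$, along which $g$ is a submersion, and a finite set $Y\ne\emptyset$. Some $h\in V$ is positive on $\Gamma$ and negative on $Y$.\\
(ii) Each point of $Y$ is a limit of zeros of $g_s$ as $s\uparrow0$. For small $s>0$, we have $|g_s|\ge cs$ on a fixed neighbourhood of $Y$, with $c>0$.\\
(iii) The functions in $V$ vanishing on $\Gamma$ are those in $\langle g,U\rangle$. Those vanishing to second order on $\Gamma$ are the multiples of $|g|^2$.
\end{Prop}
\begin{proof}
Choose $\mu_0$ in the relative interior of the face generated by $\Gamma\cup Y$, with $\mu_0(h)<0$. It is a positive combination of finitely many evaluations that span $\langle g,U\rangle^\perp$. For small $s<0$, these points can be moved to nearby zeros of $g_s$. So $\dim\langle g_s,U\rangle$ does not drop at $s=0$. We can therefore extend $\mu_0$ to an analytic arc $\mu_s\in\langle g_s,U\rangle^\perp$, and the moved points show that $\mu_s\in\M$ for small $s<0$. This is (1) of Lemma \ref{lem:parab} for $K=\{(s,w)\colon\mu_s+w\nu\in\M\}$.

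Differentiating $\mu_s(|g_s|^2)=0$ gives $\dot\mu_0(|g|^2)=0$. By (iii), $\dot\mu_0$ is a combination of evaluations and derivatives at points of $\Gamma$. Since $\mu_0$ is relatively interior, \eqref{eq:move} gives (2).

For a small constant $c'>0$, the function $|g_s|^2+c's^2h$ is non-negative for all small $s>0$. On it, $\mu_s+rs^2\nu$ takes the value $s^2(c'\mu_0(h)+r\nu(|g|^2))+O(s^3)$. This gives (3).
\end{proof}

\section{Conditions on the weights}\label{sec:weights}
Throughout this section, $A$ is a basic weight set. We use three kinds of contact sets in $T$.
\begin{itemize}
\item For $B\subset A$, the group $B^\perp$, defined by $\sum_{a\in B}(1-\re z^a)$.
\item If $u,2u,\dots,nu\in A$, any union of at most $n$ cosets of $u^\perp$.
\item For a triangle $a,b,a+b$, the union of two generic cosets of $\{a,b\}^\perp$, defined by a square $|c_0+c_1z^a+c_2z^{a+b}|^2$.
\end{itemize}
Let $H$ be a finite contact set. The extreme non-negative functions in $V|_H$ span $V|_H$; we call them \emph{facet functions}. Each is determined up to scaling by its zeros. Let $g$ be the extension of a facet function given by Proposition \ref{prop:ext}. The invariant derivatives of $g$ lie in $V$ and vanish at these zeros. Therefore
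\begin{equation}\label{eq:facet}
dg=g\lambda\quad\text{on }H
\end{equation}
for a constant real covector $\lambda$.

\begin{Lem}\label{lem:finite}
Let $L_0\subset L$ be a subgroup of finite index $k$, generated by elements of $A$.\\
(a) The affine hull of every class modulo $L_0$ contains $0$.\\
(b) Suppose that $A$ meets every coset of $L_0$ in a set that affinely spans $L\otimes\R$. Then any $k$ points of $T$ are zeros of a non-zero non-negative $f\in V$. In particular, every subgroup of index $k$ meets $A\setminus\{0\}$.
\end{Lem}
\begin{proof}
Put $H=L_0^\perp$. (a) Choose a facet function with a non-zero component in the class $C$, and let $g=\sum g_az^a$ be its extension. Equation \eqref{eq:facet} gives $\sum_Cg_a(ia-\lambda)=0$, and $\sum_Cg_a\ne0$. Divide by $i\sum_C g_a$ and take real parts.

(b) The hypothesis says that values and derivatives at the points of $H$ are independent conditions on $V$. So the function defining $H$ can be perturbed to a non-negative function that vanishes at any nearby $k$-tuple. Now apply Lemma \ref{lem:cont} to the map $T^k\to\M$, $(z_j)\mapsto\sum\ev_{z_j}$. Finally, if $L_1\cap A=\{0\}$, then the mean of $f$ over $L_1^\perp$ equals its mean over $T$, so $f$ cannot vanish on $L_1^\perp$.
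\end{proof}

\begin{Lem}\label{lem:split}
Let $B$ be a flat. If all classes modulo $\Z B$ other than $B$ are single points, then $B$ is a direct summand of $A$.
\end{Lem}
\begin{proof}
Otherwise, choose a minimal set $a_1,\dots,a_r\in A\setminus B$ whose span meets that of $B$ non-trivially. It is linearly independent and $r\ge2$. The vectors $k\in\Z^r$ with $\sum k_ia_i\in\Z B$ form a cyclic group, and all entries of a generator $k$ are non-zero.

Put $\eta_i=\arg z^{a_i}-\alpha_i$, where $\sum k_i\alpha_i=\pi$. On $B^\perp$, the only constraint on these angles is $\sum k_i\eta_i\equiv\pi$ modulo $2\pi$. Let $\phi=\sum(1-\cos\eta_i)$. At a minimum on $B^\perp$, we have $\sin\eta_i=\lambda k_i$ for some $\lambda\in\R$. If $\lambda=0$, then $\phi\ge2$ there. On the other hand, $\phi\le2$ at $\eta=(\frac\pi{2k_1},\frac\pi{2k_2},0,\dots,0)$. So there is a minimum $\eta$ with $\lambda\ne0$.

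Then $-\eta$ is a minimum too, and $d\phi=\pm\lambda\sum k_ia_i$ differs at the two points. By hypothesis, every function in $V$ that vanishes on $B^\perp$ has frequencies in $B$, so its differential is constant along $B^\perp$. This contradicts Proposition \ref{prop:ext} for $\phi-\min_{B^\perp}\phi$.
\end{proof}

\begin{Lem}\label{lem:class}
Let $C$ be a class modulo a subgroup $L_0$ that lies outside the span of $L_0$ and has at least two points.\\
(a) If $L_0$ is generated by a triangle, then $C$ is affinely dependent.\\
(b) If $L_0=\Z u$ and $u,2u,\dots,nu\in A$, then $|C|\ge2n-1$.
\end{Lem}
\begin{proof}
Let $Z$ be a union of $k$ generic cosets of $L_0^\perp$, with $k=2$ in (a) and $k=\min(n,|C|)$ in (b). Fix $c\in C$. By interpolation, $V|_Z$ contains the function that is $1+\re z^c$ on one coset and zero on the others. Extend it by Proposition \ref{prop:ext}. The part of the extension with frequencies in $C$ is non-zero and has double zeros at $k-1$ generic points. A double zero of $\sum_C g_az^a$ at $t$ means that $(g_at^a)$ is an affine dependence, which proves (a). In one variable, generic double zeros impose independent conditions. So $|C|\ge2k-1$ in (b), and this forces $k=n$.
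\end{proof}

For a finite set $C\subset L$, let $W_C$ be the space of complex functions with frequencies in $C$ and a double zero at $1\in T$. It is the space of affine dependences of $C$.

\begin{Lem}\label{lem:tri}
Let $A$ have rank two, and let $L_0$ be generated by a triangle. Let $C$ run through the classes modulo $L_0$ that do not contain $0$.\\
(a) We have $W_C\ne0$. If $C\ne-C$, then $\dim W_C\ge2$; so $|C|\ge5$ unless $C$ is collinear.\\
(b) Suppose that $A$ meets every coset of $L_0$. For generic $t\in T$, there are $g_C\in W_C$ with $g_C(t)\neq0$ that all have the same logarithmic derivative at $t$. In particular, $\dim W_C=1$ for at most one $C$.
\end{Lem}
\begin{proof}
Put $H=L_0^\perp$. Every class has at least two points by Lemma \ref{lem:finite}(a). So $V|_{H\cup tH}=V|_H\oplus V|_{tH}$ for generic $t$. Apply \eqref{eq:facet} to a facet function of $H\cup tH$ that vanishes on $H$. The components $g_C$ of its extension lie in $W_C$ and satisfy $dg_C(t)=g_C(t)\lambda$.

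For a given $C$, we can choose the facet function so that $g_C(t)\ne0$. If $\dim W_C=1$, a generator then has a real logarithmic derivative at generic points. It is thus a multiple of a real function, and $C=-C$. In (b), the indicator function of $t$ is a facet function, and all its components are non-zero. Generators of two one-dimensional spaces $W_C$ would have a constant quotient, which is impossible.
\end{proof}

Next, we study the rows over a flat of corank one. Let $Z\subset T$ be the circle group dual to the height. Let $X$ be a contact set that is a finite union of cosets of $Z$. Choose $b$ in the top row and put $H=X\cap b^\perp$. Let $V_k$ be the complex span of the characters in row $k$, as functions on $X$. Each $V_k$ restricts injectively to $H$.

\begin{Lem}\label{lem:circ}
(a) For $0<k<M$, we have $V_k=z^bV_{k-M}$.\\
(b) If $\dim V_0=1$ or $\dim V_M=1$, then $(V_kV_l)|_H\subset V|_H\otimes\C$ for $1\le k,l\le M$.
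\end{Lem}
\begin{proof}
We work on the basic pair $(X,V|_X)$ and write $g'$ for the derivative along $Z$. The set $H$ is the contact set of $f=1-\re z^b$. We identify $V_k$ with $V_k|_H$.

(a) Write the function in \eqref{eq:facet} as $g=\sum g_k$ with $g_k\in V_k$. Decomposing under the cyclic group $Z\cap b^\perp$ of order $M$, we obtain on $H$
\[
(ik-\lambda)g_k+(i(k-M)-\lambda)g_{k-M}=0,\qquad
(iM-\lambda)g_M=\lambda g_0+(iM+\lambda)g_{-M}.
\]
So $g_k+g_{k-M}\in V_k\cap V_{k-M}$. These components of the facet functions span $V_k+V_{k-M}$, which proves (a). In the same way, $V_M\subset V_0+V_{-M}$.

(b) Either hypothesis now gives $V_M=V_{-M}$ and $V_0\cap V_M=\C$ on $H$. Write $V|_X=\R f\oplus U\oplus U'$, where $\R f\oplus U$ consists of the functions vanishing on $H$, and $1\in U'$. Comparing components shows that $g\mapsto g'|_H$ maps $U$ isomorphically onto the real part $W$ of $V_1+\dots+V_M$.

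Call $S\subset H$ a \emph{basis} if $U'\to\R^S$ is bijective. For small $g\in U$, the implicit function theorem gives a unique small $\psi\in U'$ such that $f_{S,g}=f+g+\psi$ has a double zero near each point of $S$. These zeros depend analytically on $g$.

We claim that, for each small $g$, some $f_{S,g}$ is non-negative. Let $\ell$ be a generic positive combination of all $\ev_h$, $h\in H$. Minimise $\ell(\psi)$ over the $\psi\in U'$ with $f+g+\psi\ge0$. Since $\psi\ge0$ on $H$, a minimiser exists and tends to $0$ with $g$. By optimality, $\ell|_{U'}$ is a non-negative combination, of total mass $\ell(1)$, of evaluations at zeros of $f+g+\psi$. These zeros are close to $H$. As $\ell$ is generic, there is one near each point of some basis. This proves the claim.

There are finitely many bases, so one basis $S$ works on an open set of small $g$. By Lemma \ref{lem:cont}, the zeros of $f_{S,g}$ near $S$ are zeros of a non-zero non-negative function for all small $g$. Only multiples of $f$ have double zeros on $S$, so by semicontinuity this function is a multiple of $f_{S,g}$. Thus $f_{S,g}\ge0$ for all small $g$.

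Let $I$ denote interpolation from $S$ by elements of $V|_H$, and put $Q_h(\phi)=I(\phi^2)(h)-\phi(h)^2$. The minimum of $f_{S,g}$ near $h\in H$ is $Q_h(g')/(2M^2)+O(\|g\|^3)$. So $Q_h$ is positive semi-definite on $W$. For a character $\chi\in V_1+\dots+V_M$, we have
\[
Q_h(\re\chi)+Q_h(\im\chi)=I(1)(h)-1=0.
\]
Hence $Q_h=0$, which means that products of elements of $W$ lie in $V|_H$.
\end{proof}

\begin{Prop}\label{prop:rows}
Let $B$ be a flat of corank one.\\
(a) Every coset of $\Z B$ of height $1,\dots,M$ meets $A$. In particular, the heights on $A$ form an interval, and a basic set of rank one is standard.\\
(b) Let $A$ be indecomposable. Suppose that $\Z B$ is saturated in $L$ and is generated by a triangle or by a doubled vector. Then row $1$ and all rows $j$ with $0<j<M$ have at least two points.
\end{Prop}
\begin{proof}
(a) Take $X=B^\perp$, so that $V_0=\C$. By Lemma \ref{lem:circ} and its proof, $V|_H\otimes\C=V_1+\dots+V_M$ is an algebra. It separates the points of $H$, so it contains all characters of $H$. This is the claim.

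(b) By Lemma \ref{lem:split}, some row $j\ge1$ has at least two points. Take $X=Z\cup tZ$ for generic $t$. Then $\dim V_k=2$ if and only if row $k$ has at least two points, and $V_k\neq0$ for $|k|\le M$ by (a). Let $0<k<M$. If the top row contains two points $b,b'$, then $V_k$ is stable under multiplication by $z^{b-b'}$, by Lemma \ref{lem:circ}(a). Hence $\dim V_k=2$. Otherwise, choose $l\in[1,M]$ with $j+l\equiv k$ modulo $M$. Lemma \ref{lem:circ} gives $V_jV_l\subset V_k$ on $H$, and again $\dim V_k=2$.
\end{proof}

The remaining two lemmas exclude sets for which we need zero sets other than unions of cosets.

\begin{Lem}\label{lem:graph}
Let $n\ge2$ and let $R\subset\Z$ be finite with $[-2,2]\subset R$. Then the set
$([-n,n]\times\{0\})\cup\pm(R\times\{1\})\cup\{\pm(-1,2)\}$ is not basic.
\end{Lem}
\begin{proof}
Suppose that it is. Its first coordinates form an interval $[-N,N]$ by Proposition \ref{prop:rows}(a). For $0<r<1$, the circle
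\[
X\colon\quad w=(z^2-r^2)/(1-r^2z^2)
\]
is the zero set of a square in $V$, so $(X,V|_X)$ is basic. Put $p=1/r$. By partial fractions, $V|_X\otimes\C$ is spanned by the $z^k$ with $|k|\le N$, the four functions $1/(z\pm r)$ and $1/(z\pm p)$, and $(w^2/z)^{\pm1}$. So $V|_X$ consists of the rational functions $h$, real on $S^1$, with poles of order at most $N$ at $0,\infty$ and at most $2$ at $\pm r,\pm p$, for which $hz/w^2$ takes equal values at $\pm p$.

Choose distinct points $\zeta_1,\dots,\zeta_{N+4}\in S^1$ close to $i$ and symmetric about the imaginary axis. Put $Q=\prod(z-\zeta_j)$. As $p$ runs through $(1,\infty)$, the quotient $Q(p)/Q(-p)$ has modulus one, and its argument changes by almost $(N+4)\pi/2$. So we can choose $r$ such that its square is $(-1)^{N-1}$. Then $h=|Q|^2/|1-r^2z^2|^4$ lies in $V|_X$, and the $\zeta_j$ form a contact set.

The space $V|_X$ contains all real trigonometric polynomials of degree at most $N+2$ divided by $|1-r^2z^2|^2$. So the values at the $\zeta_j$ are independent. By Proposition \ref{prop:ext}, some $g\in V|_X$ has double zeros at $\zeta_2,\dots,\zeta_{N+4}$ and $g(\zeta_1)\ne0$. Then $g/h$ is a real polynomial of degree exactly two in $\tau=i(z+\zeta_1)/(z-\zeta_1)$. It takes equal values at $z=\pm p$, so $\tau(p)+\tau(-p)$ is real. But both numbers lie strictly on the same side of the real axis.
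\end{proof}

\begin{Lem}\label{lem:three}
The following sets are not basic:
\[
A_1=[-2,2]^2,\quad A_2=([-1,1]^2\times\{0\})\cup\pm(\{0,1\}^2\times\{1\}),\quad A_3=A_2\cup\{\pm(1,1,2)\}.
\]
\end{Lem}
\begin{proof}
Pass to the double cover of $T$ with angles $\theta_1,\theta_2,\theta_3$ belonging to the weights $(\frac12,\frac12,0)$, $(\frac12,-\frac12,0)$, $(\frac12,\frac12,1)$. For $A_1$, omit $\theta_3$. Write $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$. The functions with frequencies in $[-1,1]^2$ form the nine-dimensional space $U_1$ of quadratic forms in $c_1,s_1,c_2,s_2$. Put
\[
q=c_1+e^{i\pi/3}c_2,\qquad\gamma=1-|q|^2=1-c_1^2-c_1c_2-c_2^2\in U_1.
\]
The zero set of $\gamma$ consists of the strict local minima $Y=\{(c_1,c_2)=\pm(1,-1)\}$ and a curve $\Gamma$ on which $d\gamma\ne0$ and $c_1c_2\ge0$.

The Laurent polynomial $\gamma$ is irreducible. Indeed, its zero set is obtained from a smooth conic by adjoining square roots of $1-c_1^2$ and $1-c_2^2$, and each of these functions has a simple zero at which the other does not vanish. So functions vanishing on $\Gamma$ are divisible by $\gamma$. By comparing Newton polygons, we see that $\dim U_1|_\Gamma=8$ and that $c_1,s_1,c_2,s_2$ are independent on $\Gamma$.

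We apply Proposition \ref{prop:iso} with $h=c_1c_2+\frac12$. In dimension three, $\Gamma$ and $Y$ are lifted by $e^{i\theta_3}=q$.
\begin{itemize}
\item For $A_1$, take $U=U_1$ and $g_s=\gamma+s$.
\item For $A_2$, let $U$ be the complex span of $c_1,s_1,c_2,s_2,e^{i\theta_3}$, with values in $\C=\R^2$. Take $g_s=q-(1+s)e^{i\theta_3}$.
\item For $A_3$, the space $V$ consists of all quadratic forms in the $c_j,s_j$. Restrict to the smooth surface $X=\{s_3=\im q\}$, which is the zero set of a square. Let $U$ be the space of linear forms on $X$, and take $g_s=\re q-(1+s)c_3$.
\end{itemize}
Conditions (i) and (ii) follow from the description of the zeros of $\gamma$. For $A_1$, condition (iii) follows from divisibility by $\gamma$ and $\gamma^2$.

In the other two cases, suppose that $\langle g,u\rangle$ vanishes to second order on $\Gamma$. Then $u$ vanishes on $\Gamma$, so it is a complex, respectively real, multiple of $g$. In particular, $\langle g,U\rangle$ has dimension $9$, respectively $5$. The function space has dimension $17$, respectively at most $19-6=13$, and it restricts onto $U_1|_\Gamma$. This proves (iii).
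\end{proof}

\section{Orbitopes of the two-dimensional torus}\label{sec:two}
From now on, suppose that $A$ is basic but not standard, with $|A|$ minimal. By Lemma \ref{lem:minor}, all proper restrictions and all contractions of $A$ are standard. In particular, $A$ is indecomposable. Its rank is at least two by Proposition \ref{prop:rows}(a). In this section, we assume that the rank is two and derive a contradiction.

\begin{Lem}\label{lem:width}
We have $M\ge2$ over every minimal vector, and every minimal vector is primitive.
\end{Lem}
\begin{proof}
Suppose that $M=1$. In suitable coordinates,
\[
A=(k[-n,n]\times\{0\})\cup\pm(R\times\{1\}),\qquad\min R=0,\quad\max R=m\ge1.
\]
By Proposition \ref{prop:rows}(a) for $(0,1)$ and $(m,1)$, the sets $R\cup k[0,n]$ and $(m-R)\cup k[0,n]$ are intervals.

\emph{Let $k\ge2$}, and put $N=kn$. Then $1,m-1\in R$ and $m\ge N-1$. If $m\ge3$, the class of $(1,1)$ modulo $m\Z\times\Z$ must meet the horizontal axis, by Lemma \ref{lem:finite}(a). So $m\le N+1$ in any case. The class $C$ of $(1,1)$ modulo $N\Z\times\Z$ is contained in
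\[
\{(1,1),\ (1+N,1),\ (1-N,-1),\ (1-2N,-1)\}.
\]
If $m=N-1$, then Lemma \ref{lem:finite}(a) forces $N=2$, and $A$ violates Lemma \ref{lem:split} for the flat of $(0,1)$. Otherwise $N\in R$, so $N\Z\times\Z$ is generated by a triangle. Then $|C|=4$ by Lemma \ref{lem:tri}(a), which means $N=2$ and $R=[0,3]$.

In this case, Lemma \ref{lem:finite}(b) applies to $3\Z\times\Z$. So some non-zero non-negative $f=p(z)+\re(q(z)w)$ vanishes at $(z,w)=(1,\pm1)$ and $(i,1)$. Then $p(1)=p(-1)=0$. The cubic $q$ has double zeros at $\pm1$, so $q=0$. Now $p(i)=0$ gives $p=0$, a contradiction.

\emph{Let $k=1$.} We have $|R|\ge2n-1$ by Lemma \ref{lem:class}(b). Lemma \ref{lem:finite}(a) for the class of $(n+1,1)$ modulo $m\Z\times\Z$ gives $m\le2n+2$. Every gap $j\in[0,m]\setminus R$ satisfies $m-n\le j\le n$. As $A$ is not a strip, three cases remain up to reflection: $m=2n+2$; or $m=2n$ with the single gap $n$; or $m=2n-1\ge3$ with the single gap $n$.

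In the first two cases, the restriction to $\frac m2\Z\times\Z$ violates Lemma \ref{lem:split} for the flat of $(0,1)$. In the third, Lemma \ref{lem:finite}(b) applies to $m\Z\times\Z$, but the subgroup $x\equiv ny\pmod m$ misses $A\setminus\{0\}$.

So $M\ge2$ over every minimal vector $u$. By Proposition \ref{prop:rows}(a), the elements of even height generate the whole subgroup of even height. They form a standard set, so $u$ is primitive.
\end{proof}

Let $u$ be doubled and let $nu$ be its largest multiple in $A$. Proposition \ref{prop:rows}(b) and Lemma \ref{lem:class}(b) now give:
\begin{equation}\label{eq:long}
\text{Each row $1,\dots,M$ over $u$ has at least $2n-1$ points, or is a top row with one point.}
\end{equation}
We distinguish cases according to the rank of $A'=\{a\in L\colon 2a\in A\}\subset A$.

\begin{Lem}
The set $A'$ does not have rank zero.
\end{Lem}
\begin{proof}
Otherwise, all non-zero elements of $A$ are primitive. Let $a$ be a vertex of $\operatorname{conv}A$. Two points in a row $j\neq0$ over $a$ can only differ by $\pm a$. If $j$ were even, one of them would lie in $2L$. So the non-zero even rows are single points. By Lemma \ref{lem:split}, the restriction to even heights is a cross. It has no doubled vectors, so $M\le3$.

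Choose vertices $a,b$ for which $\delta=|\det(a,b)|$ is maximal. Then $\delta\in\{2,3\}$, and $A$ lies in the parallelogram with vertices $\pm a\pm b$. After a change of sign, $L$ is generated by $a$, $b$ and $u=(a+b)/\delta$.

If $\delta=2$, we may assume $u\in A$. Then $M=1$ over $u$, contrary to Lemma \ref{lem:width}. If $\delta=3$, the class in the coset $u+\Z a+\Z b$ is $\{u,u-a,u-b\}$, by Lemma \ref{lem:finite}(a). It is affinely independent, so $a-b\notin A$ by Lemma \ref{lem:tri}(a). Again $M=1$ over $u$.
\end{proof}

\begin{Lem}
The set $A'$ does not have rank one.
\end{Lem}
\begin{proof}
Otherwise, let $u=(1,0)$ be doubled. The restriction to even heights over $u$ is a cross, since a strip or diamond would contain a point of $2L$ off the axis. By \eqref{eq:long}, we may write
\[
A=([-n,n]\times\{0\})\cup\pm(R\times\{1\})\cup\{\pm b\},\qquad b=(1,2),\quad n\ge2,\quad|R|\ge2n-1.
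\]
We are free to replace $R$ by $1-R$. After a shear, Lemma \ref{lem:graph} says that $[-1,3]\not\subset R$. The height over $b$ is $2x-y$, and its non-zero even values occur only on the axis. Since the heights form an interval, the largest is $2n$ or $2n+1$.

Suppose that it is $2n+1$, say $n+1\in R$. For odd $k$ with $0<k<2n$, row $k$ over $b$ and one point of the axis form a class modulo $\Z b+\Z(n+1,1)$. By Lemma \ref{lem:finite}(a), row $k$ has two points. Hence $[1-n,n+1]\subset R$, which is excluded.

So $R$ is $[1-n,n]$ with at most one point removed. Let $n\ge3$. Then a point $j$ other than an endpoint is missing, for otherwise $R$ or $1-R$ contains $[-1,3]$. The heights over $(n,1)$ and $(1-n,1)$ form intervals, which forces $j\in\{0,1\}$. But then the restriction to $x\equiv jy\pmod2$ has a row with a gap, contrary to Remark \ref{rem:std}(a).

Let $n=2$. If $-1,2\in R$, consider the triangle $(-1,1),(2,1),b$. The class of $u$ lies in $\{(1,0),(-2,0),(0,1),(-1,-1)\}$, contrary to Lemma \ref{lem:tri}(a). So we may assume $R=[0,2]$.

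Parametrise $b^\perp$ by $(z,w)=(e^{2i\theta},e^{-i\theta})$, and extend $\phi=\cos^2\theta\,(\cos\theta-\frac12)^2$ by Proposition \ref{prop:ext}. The only weights of heights $2,3,4$ are $(1,0),(2,1),(2,0)$. So the derivative of the extension in $\arg w$ is, on $b^\perp$, a non-zero multiple of $\sin3\theta$ plus a trigonometric polynomial of degree at most one. It vanishes at $\pm\frac\pi2$ and $\pm\frac\pi3$. Taking odd parts, we find that $\sin3\theta/\sin\theta$ has the same value at $\frac\pi2$ and $\frac\pi3$. These values are $-1$ and $0$.
\end{proof}

\begin{Prop}\label{prop:two}
The rank of $A$ is not two.
\end{Prop}
\begin{proof}
It remains to treat the case that $A'$ has rank two. For a primitive $u\in A'$, the restriction $B_u=A\cap(\Z u+2L)$ is standard with axis $u$. If $B_u$ is a diamond, then $M=4$ over $u$ by \eqref{eq:long}. In that case $A'$ is $I_1\oplus I_2$ or $[-1,1]^2$ in a basis of $L$, according to whether or not the middle point of row $2$ lies in $2L$. If no $B_u$ is a diamond, then \eqref{eq:long} shows that $A'$ has height at most one over each $u$. So it is $I_1\oplus I_1$ or the hexagon, again in a basis of $L$. We refer to the rows over $e_1$ as rows and to those over $e_2$ as columns.

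\smallskip
\emph{Case 1: $A'=I_1\oplus I_2$.} As $4e_2\in A$, column $1$ has at least seven points. Three of them lie in the diamond $B_{e_1}$. The others lie in the restriction to even $x+y$, which also contains $(0,2)$, $(0,4)$ and $(2,0)$. This restriction is not a strip, so it has at most three points in column $1$, a contradiction.

\smallskip
\emph{Case 2: $A'=[-1,1]^2$.} The restriction to even $x+y$ is a diamond with axes $(1,\pm1)$, so $|x|+|y|\le4$ on $A$. The sets $B_{e_1}$ and $B_{e_2}$ are strips. Hence $A$ consists of $[-2,2]^2$ and possibly $\pm3e_1$, $\pm3e_2$. By Lemma \ref{lem:three} and symmetry, $3e_1\in A$. For the triangle $(3,0),(-1,2),(2,2)$, the class $\{(0,1),(1,-1),(-2,-1)\}$ contradicts Lemma \ref{lem:tri}(a).

\smallskip
\emph{Case 3: $A'=I_1\oplus I_1$.} Besides $0,\pm e_1,\pm2e_1,\pm2e_2$, the set $B_{e_1}$ contains either nothing, or $\pm3e_1$, or the four points $(\pm1,\pm2)$. The same holds with the coordinates exchanged. If $A$ has points with both coordinates odd, then the restriction to even $x+y$ is irreducible, has no doubled vector and has a pair of determinant two. So it is $S_{1,2}$ or $S_{1,3}$. These odd points are then $(\pm1,\pm1)$ and at most one more pair, which is $\pm(1,3)$ up to symmetries of the square.

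If $A$ contains neither $(1,2)$ nor $(2,1)$, then \eqref{eq:long} leaves only a cross and $D$. So let $(\pm1,2)\in A$. Let $C$ be the class of $(0,1)$ for the triangle $(2,0),(-1,2),(1,2)$. If $(2,1)\notin A$, then column $3$ is empty and row $3$ has at most one point, by \eqref{eq:long}. Then $C$ has at most one point besides $(0,1)$ and $(\pm1,-1)$, contrary to Lemma \ref{lem:tri}(a). So $(\pm2,1)\in A$, and the same lemma shows that odd points exist. Thus $A$ is the octagon $[-2,2]^2\setminus\{(\pm2,\pm2)\}$, possibly together with $\pm(1,3)$.

If $(1,3)\in A$, the triangle $(1,-2),(1,3),(2,1)$ has the class $\{(1,0),(0,2),(-1,-1),(-2,1)\}$, contrary to Lemma \ref{lem:tri}(a). For the octagon, use angles $(\alpha,\beta)$ on $T$. The space $W_{C'}$ of the class $C'=\{\pm e_1,\pm2e_2\}$ is spanned by $g_0=\cos\alpha-\cos2\beta$, and $W_C$ is spanned by
\[
g_1=e^{i\beta}\sin^2\alpha,\qquad g_2=(e^{i\beta}\cos\alpha-e^{-i\beta})\sin\alpha .
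\]
Lemma \ref{lem:tri}(b) gives $d(g_1/g_0)\wedge d(g_2/g_0)\equiv0$. So $g_1/g_0$ is locally constant on the complex curve $e^{-2i\beta}=\cos\alpha$, along which $g_2$ has a simple zero. But it equals $-2e^{-i\beta}$ there.

\smallskip
\emph{Case 4: $A'=\{0,\pm e_1,\pm e_2,\pm(1,1)\}$.} The three sets $B_u$ are strips and cover $A$. So $A$ consists of the points with $|x|,|y|,|x-y|\le2$, possibly some points of $3A'$, and possibly some points of
\[
O=\pm\{(1,3),(2,-1),(3,2)\},\qquad O'=\pm\{(2,3),(1,-2),(3,1)\}.
\]
The rotations of the hexagon act transitively on $O$ and on $O'$, and the reflections exchange them.

Suppose that $(0,3)\in A$. By \eqref{eq:long}, $(2,3)\in A$ and column $3$ has at most one point. The lattice $2\Z\times3\Z$ is generated by a triangle. The class of $(1,1)$ lies in
\[
\{(\pm1,1),\ (\pm1,-2),\ (3,1),\ (-3,-2)\}
\]
and has at least five points by Lemma \ref{lem:tri}(a). Using the symmetry $(x,y)\mapsto(x,x-y)$, we may assume that $(3,1)\in A$; then also $(1,-2)\in A$. For the triangle $(1,-2),(2,3),(3,1)$, the class $\{(0,1),(1,-1),(-2,-2)\}$ contradicts Lemma \ref{lem:tri}(a). So $A\cap3A'=\{0\}$.

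Now \eqref{eq:long} shows that $A$ contains at most one point from each of the pairs
\[
\{(1,3),(2,3)\},\qquad\{(2,-1),(1,-2)\},\qquad\{(3,2),(3,1)\}.
\]
By Lemma \ref{lem:tri}(b) for $L_0=2L$, the set $A\cap(O\cup O')$ meets at least two cosets of $2L$. If $A$ meets both $O$ and $O'$, it therefore does so in different cosets, and we may assume that $(1,3),(-1,2)\in A$. For the triangle $(-1,2),(2,1),(1,3)$, the class of $(1,1)$ consists of $(1,1),(0,-2),(-1,0)$ and at most one of $(3,2),(-3,-1)$. This contradicts Lemma \ref{lem:tri}(a).

So we may assume that $A\cap O'=\emptyset$ and $(1,3),(2,-1)\in A$. These two vectors generate the subgroup $y\equiv3x\pmod7$. Up to sign, the classes not containing $0$ are
\[
\{(1,2),(0,-1),(-2,0)\},\quad\{(1,1),(0,-2),(-2,-1)\},\quad\{(1,0),(-1,1),(-2,-2)\}.
\]
None is collinear, so Lemma \ref{lem:finite}(b) applies. But the subgroup $x\equiv3y\pmod7$ misses $A\setminus\{0\}$.
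\end{proof}

\section{Tori of higher dimension}\label{sec:higher}
We keep the minimal counterexample $A$, which now has rank at least three. Its planes are standard. By Lemma \ref{lem:split}, every element of $A$ lies in an irreducible plane.

Let $B$ be an irreducible plane. By the same lemma, some class $C\neq B$ modulo $\Z B$ has at least two points. For any such class, the restriction $A\cap(\Z B+\Z C)$ is indecomposable of rank three. Therefore:
\begin{equation}\label{eq:E}
\text{Either $\Z B+\Z C=L$, or this restriction is isomorphic to $E$.}
\end{equation}
In the second case, $B$ is a hexagon and $C$ is a parallelogram with sides in $B$.

\begin{Lem}
The rank of $A$ is three, and $\Z B$ is saturated for every irreducible plane $B$. In particular, minimal vectors are primitive.
\end{Lem}
\begin{proof}
If the rank is at least four, then $A$ has a flat $E$ by \eqref{eq:E}. By Lemma \ref{lem:split}, some other class $C$ modulo $\Z E$ has at least two points. For $c\in C$, restrict to $\Z E+\Z c$ and contract $c$. The result is standard of rank three and contains $E\cup(C-c)$, so it equals $E$. Thus $C$ is a translate of a clique of $E$ and is affinely independent. But two points of $C$ differ by a vector of a hexagon in $E$. This contradicts Lemma \ref{lem:class}(a).

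So the rank is three. Let $a\in B$ be minimal. If $\Z B$ is saturated, then $a$ is primitive. The converse follows from Remark \ref{rem:std}(a), applied to $A/a$.

Suppose that $\Z B$ is not saturated. Then $M=1$ over $B$, by the argument at the end of Lemma \ref{lem:width}. By \eqref{eq:E}, $B$ lies in a restriction $E$. Every hexagon of $E$ shares a vector with $B$, so the plane it spans is not saturated either, and has $M=1$. The three coordinate functions of $E$ are thus heights, and take integer values on $L$. So $L=\Z E$, in which $\Z B$ is saturated, a contradiction.
\end{proof}

For an irreducible plane $B$, we now choose coordinates $(x,y,t)$ with $\Z B=\Z^2\times\{0\}$, and write row $1$ as $R\times\{1\}$. By Proposition \ref{prop:rows}(b) and Lemma \ref{lem:class}(a), the set $R$ is affinely dependent. We record four more facts.

\begin{Rem}\label{rem:three}
(a) Suppose that $B$ is not a hexagon, or that all irreducible planes are hexagons. Then row $2$ has at most one point $b$, and so $M\le2$ by Proposition \ref{prop:rows}(b). In the first case, this follows from \eqref{eq:E}. In the second, there are no doubled vectors, whereas a parallelogram in row $2$ would meet $2L$.\\
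(b) For $c\in R$, the contraction $A/(c,1)$ is a standard set containing $B\cup(R-c)$.\\
(c) For a minimal $a\in B$, the projection $R_a$ of $R$ along $a$ is a row of the standard set $A/a$, hence an interval. Suppose that $R_a$ is not a point and that $B$ has largest height $h\ge2$ over $a$. Then $|R_a|\ge2h-1$. If also $M=2$, then $A/a$ is a diamond. So $h=2$, and $R_a$ consists of three points centred at the image of $b/2$.\\
(d) Let $M=1$, and let $L_1\subsetneq\Z^2$ be a subgroup of finite index generated by $B_1=B\cap L_1$. Let $C\subset R$ be a class modulo $L_1$ with at least two points. The restriction $B_1\cup\pm(C\times\{1\})$ is standard. So either $B_1$ is a cross and $C$ lies on a line parallel to one of its axes, or $B_1$ is a hexagon and $C$ is a parallelogram with sides in $B_1$.
\end{Rem}

\begin{Lem}\label{lem:hex}
Every irreducible plane $B$ is a hexagon.
\end{Lem}
\begin{proof}
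The letters (a)--(d) refer to Remark \ref{rem:three}. The points of $R$ on a line parallel to a minimal vector of $B$ are consecutive, because they lie in a standard plane.

\emph{Let $B=S_{n,m}$ with $m\ge3$.} The contractions in (b) contain four points on the line $y=1$, so they are strips with horizontal axis. Hence $R$ lies on at most two adjacent horizontal lines. By (c) for $a=(0,1)$ or $a=(m,1)$, we have $M=1$ and $|R|\ge5$. So two points of $R$ differ by $(2,0)$.

Apply (d) to $2\Z\times\Z$. It shows that $(n,m)=(2,3)$ and that the class of these points has two points on each of the two lines. The midpoints lie in the other class, which therefore has the same form. So two points of $R$ differ by $(3,0)$. This contradicts (d) for $3\Z\times\Z$.

The remaining planes are $S_{1,2}$, $S_{2,2}$ and $D$. We choose coordinates in which $B$ is $[-1,1]^2$, $[-1,1]^2\cup\{\pm2e_1\}$ or $D$. Let $L_1$ be given by even $x+y$. Both $x+y$ and $x-y$ map $R$ onto intervals. By parity, neither is constant on $R$. So both take at least three values, by (c).

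\emph{Let $M=2$.} By (c), we may assume that $b=(1,1,2)$ and $R\subset\{0,1\}^2$, or that $b=(0,0,2)$ and $R\subset\{0,\pm e_1,\pm e_2\}$.

In the first case, $R=\{0,1\}^2$ by affine dependence. Then (c) for $a=e_2$ shows that $B=[-1,1]^2$. So $A$ is the set $A_3$ of Lemma \ref{lem:three}.

In the second case, $R$ contains $0$ and two opposite points. So the restriction to even $x+y+t$ is indecomposable, and it is isomorphic to $E$. It contains $b$, so $B\cap L_1$ is a cross and $R$ has five points, by Remark \ref{rem:std}(c). Hence
\begin{equation}\label{eq:B3}
A=\{0,\ \pm e_i,\ \pm e_i\pm e_j\ (i\ne j),\ \pm2e_3\}.
\end{equation}
Over the hexagon $x+y+t=0$, row $1$ is the affinely independent set $\{e_1,e_2,e_3\}$. This is a contradiction.

\emph{Let $M=1$.} Some class of $R$ modulo $L_1$ has at least two points, so $B\ne D$ by (d). If $B=[-1,1]^2$, then each of the two classes lies on a diagonal line. As both diagonal projections are intervals with at least three points, $R$ is a unit square. So $A$ is the set $A_2$ of Lemma \ref{lem:three}.

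Finally, let $B=[-1,1]^2\cup\{\pm2e_1\}$. One class modulo $L_1$ is a parallelogram with sides among $(2,0)$ and $(1,\pm1)$. By (d), each class modulo $2\Z\times\Z$ lies on a horizontal or vertical line. A side $(2,0)$ is therefore impossible, since the midpoints of such sides lie in $R$. So after a translation, $R$ contains $\{0,\pm e_1,\pm e_2\}$ and lies on the two axes. A fourth point on an axis would give a plane $S_{n,m}$ with $m\ge3$. Hence $A$ is the set \eqref{eq:B3} with the coordinates permuted.
\end{proof}

\begin{proof}[Proof of the Theorem]
It remains to exclude a minimal counterexample of rank three whose irreducible planes are hexagons. Let $B=\{0,\pm e_1,\pm e_2,\pm(1,1)\}$ be one of them.

Suppose that $M=2$. As $b\notin2L$, we may assume $b=(1,1,2)$. In the contraction $A/(1,1,0)$, the image of $b$ is twice a primitive vector, and the image of $B$ is $I_1$. So this contraction is a cross or a strip with axis through the image of $b$, and $|x-y|\le1$ on $R$.

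The vector $b$ lies in a hexagon, so $(1,1)=c+c'$ with $c,c'\in R$. No such pair lies on the line $x=y$, for then the plane $x=y$ would have more than seven points. Hence $c=(1+k,k)$ and $c'=(-k,1-k)$ for some $k$. The height over their hexagon is $(1-2k)x+(1+2k)y-t$. By Remark \ref{rem:three}(a), we get $k=0$, and $(1,1,0)$ is the only point of height two. So $|x+y-1|\le1$ on $R$, and $R\subset\{0,1\}^2$. By affine dependence, $R$ contains $(0,0)$ and $(1,1)$, which is the pair just excluded.

Thus $M=1$ over every hexagon. Call two points of $R$ \emph{adjacent} if they differ by a non-zero element of $B$. We have three rules.
\begin{itemize}
\item Every point of $R$ is adjacent to another one, since it lies in a hexagon.
\item A line parallel to a vector of $B$ meets $R$ in at most two points, which are then adjacent.
\item If such a line contains two points, then $R$ lies on this line and its two neighbouring lattice lines, since $M=1$ over the corresponding hexagon.
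\end{itemize}
Let $(0,0),(1,0)\in R$. Since $R$ is affinely dependent, $|R|\ge4$. If $R$ meets only two horizontal lines, we may assume that its other points are $(k,1)$ and $(k+1,1)$. The projections of $R$ are intervals, so $-1\le k\le2$. For $k=0,1$, we get $A\cong E$. For $k=-1,2$, another adjacent pair has points of $R$ on both sides.

So we may assume that $R=\{(0,0),(1,0),(k,1),(l,-1)\}$, with $0\le k\le2$ and $-1\le l\le1$. The second rule leaves five possibilities for $(k,l)$. The pair $(1,0)$ gives $A\cong E$. For $(0,-1)$ and $(2,1)$, row $1$ is a \emph{star}
\[
\{c,\ c+a_1,\ c+a_2,\ c+a_3\},\qquad B=\{0,\pm a_1,\pm a_2,\pm a_3\},\quad a_1+a_2+a_3=0.
\]
For $(0,1)$ and $(2,-1)$, row $1$ over the hexagon $y=0$ is a star.

In the case of a star, the vectors $c+a_i$ generate a subgroup of index three. Its classes are $\{0,\pm(c+a_i)\}$ and $\pm\{a_1,a_2,a_3,-c\}$, and each spans $\R^3$ affinely. So Lemma \ref{lem:finite}(b) applies. But the homomorphism $L\to\Z/3$ that sends $c$ and all $a_i$ to $1$ vanishes at no point of $A\setminus\{0\}$. This contradiction shows that (d) implies (a). The other implications were proved in Sections \ref{sec:setup} and \ref{sec:blocks}.
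\end{proof}

\begin{proof}[Proof of the Corollary]
Translate $\Lambda$ so that it contains $0$, and put $A=\Lambda-\Lambda$. By Bochner's theorem, the extension property says that $\M$ is defined by the single inequality \eqref{eq:lmi} for $\Lambda$. So $A$ is standard. In a direct sum, a clique containing $0$ lies in one summand. Hence $A$ is $\{0\}$ or a block. It is not $E$, because a clique of $E$ has at most four points and so at most $13$ differences, whereas $|E|=15$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BN} M. Bakonyi and G. N{\ae}vdal, \emph{The finite subsets of $\Z^2$ having the extension property}, J. London Math. Soc. (2) 62 (2000).
\bibitem{BBS} L. Baldi, G. Blekherman and R. Sinn, \emph{Nonnegative polynomials and moment problems on algebraic curves}, arXiv preprint (2024).
\bibitem{BSV} G. Blekherman, G. G. Smith and M. Velasco, \emph{Sums of squares and varieties of minimal degree}, J. Amer. Math. Soc. 29 (2016).
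\bibitem{Gab} J.-P. Gabardo, \emph{Trigonometric moment problems for arbitrary finite subsets of $\Z^n$}, Trans. Amer. Math. Soc. 350 (1998), 4473--4498.
\bibitem{KS} T. Kobert and C. Scheiderer, \emph{Spectrahedral representation of polar orbitopes}, Manuscripta Math. 169 (2022), 185--208.
\bibitem{RT} V. Roshchina and L. Tun\c{c}el, \emph{Facially dual complete (nice) cones and lexicographic tangents}, SIAM J. Optim. 29 (2019).
\bibitem{Rud} W. Rudin, \emph{The extension problem for positive-definite functions}, Illinois J. Math. 7 (1963).
\bibitem{SSS} R. Sanyal, F. Sottile and B. Sturmfels, \emph{Orbitopes}, Mathematika 57 (2011), 275--314.
\bibitem{Sinn} R. Sinn, \emph{The algebraic boundary of $\mathrm{SO}(2)$-orbitopes}, arXiv preprint (2011).
\end{thebibliography}
\end{document}
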